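# How an over-occupied gluon plasma reaches the bottom-up attractor from arbitrary initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that the nonthermal attractor of bottom-up thermalization is a global attractor of classical small-angle kinetic theory with an absorbing infrared cutoff, including transverse diffusion, nonlinear drag and the Coulomb logarithm. The drag forces a deformation of the Gaussian scaling function, which I compute. It outlasts the known quasinormal modes. For sufficiently late initialization no cutoff is needed.

## 1 Establishing an attractor without simulations

Heavy-ion collisions and ultracold gases can both lose memory of their initial state long before they thermalize. A central example in Berges' review [1] is the longitudinally expanding, over-occupied gluon plasma. In classical-statistical simulations its distribution approaches $\tau^{\alpha}f_S(p_\perp,\tau^{\gamma}p_z)$ with $\alpha=-2/3$ and $\gamma=1/3$ [2]. These are the exponents of the bottom-up scenario [3], and they are also seen for scalar fields [4]. For reviews see Refs. [5].

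Small-angle kinetic theory [6] reproduces this behavior in numerical solutions [7, 8, 9]. The analytic understanding rests on simplified kernels. With the drag term omitted, the Gaussian longitudinal profile is an adiabatic ground state, and the Coulomb logarithm shifts the exponents slowly [8]. With longitudinal diffusion alone, the prescaling solution, its amplitude and its quasinormal modes are known explicitly [10, 11]. See also Refs. [12] for stability and for dynamics near the attractor.

The omitted terms are suppressed only if the plasma is already strongly anisotropic, and only away from the infrared [11]. The drag is also the term that drives condensation. To my knowledge, it has not been shown that the complete equation leads general initial states to the attractor. I prove this below and determine the leading deviation from the Gaussian. The exponents and the leading scaling form are those of the earlier work.

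## 2 Pre-equilibrium dynamics: One scaling form for all initial states

I set $Q_s=1$ and write $z=p_z$, $r=|\mathbf p_\perp|$ and $p=|\mathbf p|$. In the classical-statistical limit the coupling can be scaled out, and the kinetic equation [6] is

$$
\partial_\tau f-\frac z\tau\,\partial_z f=\nabla\cdot\big(a\nabla f+b\,\hat{\mathbf p}f^2\big),\qquad a=\kappa J,\quad b=2\kappa I, \tag{1}
$$

with $J=\int f^2d^3p$ and $I=\int f\,d^3p/p$. The squared Debye mass is proportional to $I$, so I include the Coulomb logarithm as

$$
\kappa(I)=\kappa_0+\kappa_1\ln(1+1/I),\qquad \kappa_0>0,\quad \kappa_1\ge0 .
$$

The function $\kappa(x)$ is nonincreasing and $x\kappa(x)$ is increasing.

For $0<m\le1$, I pose (1) on $p>m$ with $f=0$ at $p=m$, and extend $f$ by zero. This absorbing cutoff models the transfer of particles to a condensate or soft sector. The case $m=0$ has no boundary. Solutions are nonnegative and continuous, and decay exponentially in $p$ locally uniformly in time. They are classical for $\tau>\tau_0$ and $p>m$. For $m=0$ they also solve (1) weakly across the origin.

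For $m>0$, the initial state is any continuous $f_0\ge0$, $f_0\not\equiv0$, that vanishes at $p=m$ and obeys

$$
(1+p)f_0\le A\,e^{-r-z^2/2w_0^2} \tag{2}
$$

for some $A,w_0>0$. No smallness or symmetry is required.

Following the adiabatic frame of Ref. [8], define

$$
s=\int_{\tau_0}^\tau a\,d\tau',\qquad W^2=\tau_0^2w_0^2+2\int_{\tau_0}^\tau\tau'^2a\,d\tau',\qquad w=\frac W\tau,
$$

and write $f=g(\tau,\mathbf p_\perp,\zeta)/W$ with $\zeta=z/w$. Integrals of $g$ use the measure $d^2p_\perp d\zeta$, and $\|\cdot\|$ is the $L^2$ norm. The particle number $N=\tau\int f=\int g$ is nonincreasing. The definitions give

$$
\frac{W'}W=\frac a{w^2},\qquad J=\frac{\|g\|^2}{\tau W},\qquad (W^3)'=3\kappa\tau\|g\|^2. \tag{3}
$$

Let $G(\zeta)=e^{-\zeta^2/2}/\sqrt{2\pi}$. The sign $\simeq$ means that the ratio tends to one as $\tau\to\infty$.

**Theorem 1 (global attractor).** *Let $0<m\le1$. For every initial state (2) a solution exists for all $\tau\ge\tau_0$. For every solution there is a nonzero function $0\le F(\mathbf p_\perp)\le Ce^{-r}$ such that*

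$$
g\to FG\quad\text{in }L^q\ (1\le q<\infty),\qquad w^3\simeq\frac{3\|F\|^2}{4\sqrt\pi}\,\frac{\kappa_0+\kappa_1\ln\tau}{\tau}. \tag{4}
$$

*The instantaneous exponents converge: $\alpha(\tau)=-\tau W'/W\to-2/3$ and $\gamma(\tau)=-\tau w'/w\to1/3$.*

The initial state is thus remembered only through the frozen transverse spectrum $F$. Deviations from the Gaussian are measured by the Hermite moments $h_n=\int \mathrm{He}_n(\zeta)\,g\,d\zeta$.

**Theorem 2 (leading deformation).** *Put $\Theta=\|F\|^2/(2\int F/r)$ and $(-1)!!=1$. For every $k\ge1$, as distributions on $r>m$,*

$$
\frac{h_{2k}}{w^2}\ \to\ \Big(-\frac12\Big)^k\frac{(2k-3)!!}{\Theta}\;\frac{\partial_r\big(r^{2k+1}F^2\big)}{r^{2k+1}} . \tag{5}
$$

The limit never vanishes identically, because $F$ is nonzero and decays exponentially. Up to the Coulomb logarithm, every even moment therefore decays as $w^2\sim\tau^{-2/3}$. The decaying modes of the longitudinal-diffusion model behave as $\tau^{-2\Omega/3}$ with $\Omega=2,3,4,6,\dots$ [10, 11], whereas (5) corresponds to $\Omega=1$. This order agrees with the power counting of Ref. [11]. Equation (5) supplies the coefficient and shows that the term is always present.

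**Theorem 3 (no cutoff).** *Let $m=0$ and fix $A,N>0$. There is a $\tau_*$ with the following property. If $\tau_0\ge\tau_*$, $0<w_0\le1$, and the continuous initial state satisfies $0\le g_0\le Ae^{-r}G$ and $\int g_0=N$, then a global bounded solution exists and no particles condense. Equations (4) and (5) hold. The excess kurtosis $K=\langle z^4\rangle/\langle z^2\rangle^2-3$ is tied to the pressure anisotropy by*

$$
\frac{K}{P_L/P_T}\ \to\ \frac{\int F^2/r\;\int rF}{\int F^2\;\int F}>0 . \tag{6}
$$

Here $P_L=\int z^2f/p$ and $P_T=\int r^2f/(2p)$, and $\tau_*$ does not depend on the initial anisotropy. If the initial transverse spectrum is proportional to $e^{-r^2}$, the right side of (6) tends to $\pi/\sqrt2$ for large $\tau_0$. Without drag, $K$ would decay at least as fast as $\tau^{-8/3}$.

## 3 Why the drag cannot empty the hard sector

Let $m>0$ in this section. The convenient variable is $u=pf$, which satisfies

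$$
\partial_\tau u=\frac1\tau\Big(z\partial_z-\frac{z^2}{p^2}\Big)u+a\Delta u+\frac2p\,(bu-a)\,\partial_pu . \tag{7}
$$

I use comparison and entropy methods, which are familiar from the Kompaneets equation [13]. The functions $a(\tau)$ and $b(\tau)$ are held at their actual values, so the parabolic comparison principle [14] applies to (7). Constants are supersolutions, hence $u\le A$. The constants in Lemmas 1 and 2 are independent of $m$.

**Lemma 1.** *For $0<\nu<2/5$ one has $\int\tau^\nu a\,d\tau\le C_\nu$. Hence $S=s(\infty)<\infty$ and $w\le C_\nu\tau^{-\nu/2}$.*

*Proof.* Take $1<q<5/3$, and set $v=u^{q/2}$ and $D=\int|\nabla v|^2d^3p/p$. Multiply (7) by $q\tau u^{q-1}/p$ and integrate. The first-order collision terms are total radial derivatives, and they vanish by the boundary condition. This leaves

$$
\frac d{d\tau}\Big(\tau\int\frac{u^q}p\Big)=-\frac{4(q-1)}q\,\tau aD-(q-1)\int\frac{z^2u^q}{p^3}.
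$$

Therefore $\int\tau aD\,d\tau\le C$.

Next I need an inequality of Nash type [15]. With $n=\int f$,

$$
J\le C\,D^{3/(2q)}n^{1/2}. \tag{8}
$$

To prove it, put $k=2/q\in(1,2)$ and $x=\ln p$. Then

$$
J=\int v^{2k}e^x\,dx\,d\Omega,\qquad n=\int v^ke^{2x}\,dx\,d\Omega,
$$

and $D$ is the Dirichlet integral of $v$ on the cylinder $\mathbb R\times S^2$. Split $v=\bar v+\tilde v$, where $\bar v$ is the angular mean. By Jensen's inequality, both $\int\bar v^ke^{2x}$ and $\int|\tilde v|^ke^{2x}$ are at most $Cn$.

The Poincaré inequality on $S^2$ and the Sobolev inequality on the cylinder give $\int|\tilde v|^{3k}\le CD^{3k/2}$, since $2<3k<6$. Cauchy–Schwarz then gives

$$
\int|\tilde v|^{2k}e^x\le CD^{3k/4}n^{1/2}.
$$

Regard $\bar v$ as a radial function on $\mathbb R^2$. The planar Gagliardo–Nirenberg inequality states that $\int\bar v^j\le C\|\nabla\bar v\|^{j-k}\int\bar v^k$ for $j>k$. With $j=4k-2$,

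$$
\int\bar v^{2k}dp=-2k\int p\,\bar v^{2k-1}\bar v'\,dp\le CD^{1/2}\Big(\int\bar v^{4k-2}p\,dp\Big)^{1/2}\le CD^{3k/4}n^{1/2}.
$$

This proves (8).

Now set $\nu=1-3q/5$. At times when $J\ge\tau^{-7/5}$, inequality (8) and $n\le C/\tau$ imply $\tau D\ge c\tau^\nu$. These times contribute a bounded amount to $\int\tau^\nu a$. At all other times, $J\le AI$ gives

$$
a\le J\kappa(J/A)\le C\tau^{-7/5}\ln(2+\tau),
$$

which is integrable against $\tau^\nu$. The bound on $w$ follows from the definition of $W$. ∎

The drag coefficient $b$ need not be integrable in time. What matters is its product with the occupancy.

**Lemma 2.** *The function $\beta(\tau)=\int_{\tau_0}^\tau b\,\sup u\,d\tau'$ is bounded by a constant $B$, and it approaches its limit at least as fast as a power of $1/\tau$.*

*Proof.* The ratio of the two coefficients, which is fixed by energy conservation, satisfies

$$
\frac ab=\frac J{2I}\le\frac12\sup u. \tag{9}
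$$

Consider $\bar u=M\Psi(\zeta)$ with $M=A\,(W(\tau_0)/W)^{1/3}$ and $\Psi=(1+\zeta^2/5)^{-1}$. Initially $u\le\bar u$. As long as $\sup u\le2M$, inequality (9) gives $b\bar u\ge a\Psi$. Since $\partial_p\bar u\le0$ and $p^2\ge w^2\zeta^2$,

$$
\frac2p(b\bar u-a)\,\partial_p\bar u\le\frac{2aM}{w^2}(1-\Psi)\Big|\frac{\Psi'}\zeta\Big| .
$$

By (3) and (7), $\bar u$ is a supersolution if

$$
\Psi''+\zeta\Psi'+\tfrac13\Psi+2(1-\Psi)|\Psi'/\zeta|\le0 .
$$

With $y=1-\Psi$, the left side equals

$$
\Psi\Big[\tfrac25(1-y)(6y-1)-2y+\tfrac13\Big]=-\tfrac{12}5\,\Psi\,\big(y-\tfrac16\big)^2\le0 .
$$

Thus $\sup u\le2M$ improves to $\sup u\le M$. By continuity, $\sup u\le CW^{-1/3}$ at all times.

Splitting the integral $I$ at $p=R$ gives $I\le(4\pi RJ)^{1/2}+n/R$. Optimizing in $R$ and using $J\le WW'/(\kappa_0\tau^2)$,

$$
I\le C(nJ)^{1/3}\le C\tau^{-1}(WW')^{1/3}.
$$

Treating the cases $I\ge\tau^{-2}$ and $I<\tau^{-2}$ separately shows that $b\le C(I+\tau^{-2})\ln(2+\tau)$. Hence

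$$
b\sup u\le C\big[\tau^{-1}(W')^{1/3}+\tau^{-2}\big]\ln(2+\tau).
$$

By Hölder's inequality, the integral over $[\tau,2\tau]$ is at most $C[w(2\tau)^{1/3}+\tau^{-1}]\ln(2+\tau)$. Lemma 1 makes the dyadic sum converge at a power rate. ∎

**Lemma 3.** *One has $\int r^2g\ge c$, $N\ge c$, $\|g\|\ge c$, $\int(r^4+\zeta^2)g\le C$ and $w\ge c\tau^{-1/3}$.*

*Proof.* Let $\chi=(r^2-2B-4+2\beta(\tau))_+$. This function is convex, is independent of $z$, and is supported away from the cutoff. Where it is positive, $f\,\hat{\mathbf p}\cdot\nabla\chi=2r^2f/p\le2u$. Consequently

$$
\frac d{d\tau}\Big(\tau\int f\chi\Big)=\tau\int f\,\big(\partial_\tau\chi+a\Delta\chi-bf\,\hat{\mathbf p}\cdot\nabla\chi\big)\ge0 .
$$

The strong maximum principle makes $f$ positive in $p>m$ immediately after $\tau_0$. Since $\chi\le r^2$, it follows that $\int r^2g\ge c>0$.

Drag and absorption can only lower the moments of $r^{2j}$ and $z^2$. Thus

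$$
\frac d{d\tau}\int r^{2j}g\le4j^2a\int r^{2j-2}g,\qquad \frac d{d\tau}\Big(W^2\int\zeta^2g\Big)\le2a\tau^2N .
$$

Together with $S<\infty$, these give the upper bounds. Then $N\ge(\int r^2g)^2/\int r^4g\ge c$. By Chebyshev's inequality, a fixed amount of $g$ lies in a fixed bounded region, so $\|g\|\ge c$. Finally, (3) yields $W^3\ge c\tau^2$. ∎

The size of the cutoff enters through the next estimate.

**Lemma 4.** *With constants that may depend on $m$,*

$$
0\le g\le C\,e^{-r-c\zeta^2}. \tag{10}
$$

*Proof.* Define $V$ by $(V^2)'=2a\tau^2+4aV^2/m^2$ and $V(\tau_0)=W(\tau_0)$. Then $W\le V\le e^{2S/m^2}W$. With $\sigma=V^2/\tau^2$, put

$$
\bar u=A\,\frac{V(\tau_0)}V\exp\Big[\Big(1+\frac2m+\frac2{m^2}\Big)s-r-\frac{z^2}{2\sigma}\Big].
$$

Direct differentiation gives

$$
\Big(\partial_\tau-\frac z\tau\partial_z\Big)\bar u=a\Big[\Big(1-\frac1\sigma+\frac{z^2}{\sigma^2}\Big)+\Big(\frac2m+\frac{2z^2}{m^2\sigma}\Big)\Big]\bar u .
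$$

The first parenthesis bounds $\Delta\bar u/\bar u$ from above. The conical peak at $r=0$ is allowed in a supersolution. For $p\ge m$, the second parenthesis bounds $-2\partial_p\bar u/(p\bar u)$. The remaining terms on the right of (7) are nonpositive. Hence $u\le\bar u$, and $g\le W\bar u/m$ gives (10). ∎

These estimates also give existence. For prescribed continuous $a$ and $b$ near their initial values, (7) is a standard semilinear parabolic problem [14]. The barrier of Lemma 4 and parabolic continuity estimates make the map from $(a,b)$ to $(\kappa J,2\kappa I)$ continuous and compact. On a short interval, Schauder's fixed-point theorem provides a solution.

The lemmas hold on every interval of existence. On a finite interval, $J\le AI\le AN/(m\tau)$ bounds $a$ and $b$ from above. Lemma 3 and (3) bound $a$ away from zero. The solution therefore continues for all times.

## 4 Origin of the Gaussian and of its leading deformation

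From here on I use only three facts: the envelope (10), $N\ge c$, and $S<\infty$. They imply $c\le\|g\|\le C$, $W\to\infty$ and $w\to0$.

Take $t=\ln W$ as the time variable, so that $ds=w^2dt$. In the region $r>m$, equation (1) becomes

$$
\partial_tg=\mathcal Lg+w^2\Big[\Delta_\perp g+\eta\,\nabla_\perp\cdot\frac{\mathbf p_\perp g^2}p+\eta\,\partial_\zeta\frac{\zeta g^2}p\Big], \tag{11}
$$

where

$$
\mathcal L=\partial_\zeta(\partial_\zeta+\zeta),\qquad \eta=\frac b{aW}=\frac{2\int g/p}{\|g\|^2}\le C .
$$

*Proof of Theorem 1.* Choose $\chi(\mathbf p_\perp)\in C_c^\infty(\{r>m\})$ and let $h=\chi g$. Then

$$
\partial_th=\mathcal Lh+w^2\big(\Delta_\perp h+R_0+\nabla_\perp\cdot R_1+\partial_\zeta R_2\big),
$$

and the $R_i$ are bounded in $L^1$ by (10). The linear propagator is $U(t,t')=e^{(t-t')\mathcal L}e^{(s-s')\Delta_\perp}$. It is an $L^1$ contraction, and its Gaussian kernel gives

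$$
\|U\nabla_\perp\|_{1\to1}\le C(s-s')^{-1/2},\qquad \|U\partial_\zeta\|_{1\to1}\le(e^{2(t-t')}-1)^{-1/2}.
$$

Duhamel's formula therefore yields, for $t>t_1$,

$$
\|h(t)-U(t,t_1)h(t_1)\|_1\le C\Big(\sqrt{S-s(t_1)}+\sup_{t'\ge t_1}w^2\Big). \tag{12}
$$

The right side tends to zero as $t_1\to\infty$. At fixed $t_1$,

$$
U(t,t_1)h(t_1)\to G\;e^{(S-s(t_1))\Delta_\perp}\int h(t_1)\,d\zeta\qquad\text{in }L^1 .
$$

Hence $h(t)$ is Cauchy in $L^1$, and its limit is $G$ times a function of $\mathbf p_\perp$.

For fixed $r<m$, the function $g$ vanishes unless $|\zeta|\ge\sqrt{m^2-r^2}/w\to\infty$. The envelope (10) controls this region, the neighborhood of $r=m$, and large $r$. Thus $g\to FG$ in $L^1$, and by (10) in every $L^q$ with $q<\infty$. The limit is nonzero because $\int F=\lim N\ge c$.

Dominated convergence now gives

$$
\|g\|^2\to\frac{\|F\|^2}{2\sqrt\pi},\qquad \tau I=\int\frac gp\to\int\frac Fr,\qquad \eta\to\frac{2\sqrt\pi}\Theta .
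$$

In particular $\kappa\simeq\kappa_0+\kappa_1\ln\tau$. Integrating the last equation of (3) proves (4). The same equation gives $\tau W'/W=\kappa\tau^2\|g\|^2/W^3\to2/3$, which fixes both exponents. ∎

*Proof of Theorem 2.* Let $n=2k$ and $Y=\int\chi h_n\,d^2p_\perp$. Testing (11) against $\chi\,\mathrm{He}_n$ gives

$$
\frac{dY}{dt}=-nY+w^2\Big[\int h_n\Delta_\perp\chi-\eta\int\frac{g^2}p\big(\mathrm{He}_n\,\mathbf p_\perp\cdot\nabla\chi+n\chi\,\zeta\,\mathrm{He}_{n-1}\big)\Big].
$$

The first term in the bracket tends to zero. In the second term, $g^2/p$ may be replaced by $F^2G^2/r$ in the limit. Integration by parts and the generating function of the Hermite polynomials give

$$
-\int\zeta G^2\,\mathrm{He}_{n-1}=\int G^2\,\mathrm{He}_n=\frac{(-1/2)^k(2k-1)!!}{2\sqrt\pi}.
$$

The bracket therefore converges to

$$
\Sigma=\frac{(-1/2)^k(2k-1)!!}{\Theta}\int\chi\,\Big[\nabla_\perp\cdot(\hat{\mathbf p}_\perp F^2)+\frac{nF^2}r\Big]. \tag{13}
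$$

Theorem 1 implies $d\ln w^2/dt\to-1$. Hence $y=Y/w^2$ obeys

$$
\frac{dy}{dt}=-(n-1+o(1))\,y+\Sigma+o(1).
$$

Since $n\ge2$, we obtain $y\to\Sigma/(n-1)$, which is (5). ∎

## 5 Removing the infrared cutoff

Without a boundary, the obstacle is the singular term $2bf^2/p$ in (1). A barrier with a sufficiently sharp cusp compensates for it.

*Proof of Theorem 3.* Any $g$ with $0\le g\le4Ae^{-r}G$ and $\int g=N$ has $\|g\|\ge c$ and $\eta\le\eta_*$, with constants depending only on $A$ and $N$. Set

$$
\Lambda=\max(1,8A\eta_*),\qquad \lambda=4e\Lambda,\qquad \phi=e^{-r}+e^{-\lambda r}.
$$

Then

$$
\Delta_\perp\phi+\frac{2\Lambda}r\,\phi\le2\lambda^2\phi . \tag{14}
$$

To see this, start from $\Delta_\perp\phi\le\lambda^2\phi-\lambda e^{-\lambda r}/r$. For $r\le1/\lambda$ one has $\lambda e^{-\lambda r}\ge4\Lambda\ge2\Lambda\phi$. For $r\ge1/\lambda$ one has $2\Lambda/r\le\lambda^2$.

Local bounded solutions exist by the fixed-point argument above, and they conserve $N$. Consider the maximal interval on which

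$$
4A\eta\le\Lambda,\qquad 2\lambda^2s\le\ln2. \tag{15}
$$

On this interval, $\bar f=Ae^{2\lambda^2s}\phi\,G/W$ satisfies $b\bar f\le\Lambda a$. It decreases along rays, so $\nabla\cdot(\hat{\mathbf p}\bar f^2)\le2\bar f^2/r$. By (14), it is a weak supersolution of (1). The difference $f-\bar f$ obeys a linear parabolic inequality in divergence form with bounded collisional drift, so $\tau\int(f-\bar f)_+$ cannot increase. Hence $g\le4Ae^{-r}G$, and the first condition in (15) improves to $4A\eta\le\Lambda/2$.

On the same interval $w^2\le w_0^2+2s\le C$. Therefore $\tau I\ge N^2/\int pg\ge c$, and $\kappa\le C\ln\tau$ for $\tau_0\ge2$. Equation (3) gives $W^3\ge c(\tau^2-\tau_0^2)$, and so

$$
s\le C\int_{\tau_0}^\infty\frac{\ln\tau\;d\tau}{\tau(\tau^2-\tau_0^2)^{1/3}}\le C\tau_0^{-2/3}\ln\tau_0 .
$$

For large $\tau_0$, the second condition in (15) also holds strictly. The solution is thus global and bounded. The three facts used in Section 4 hold, and (4) and (5) follow.

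Since there is no boundary and $e^{-r}/r$ is integrable, the proof of Theorem 2 also applies with $\chi=1$. The divergence in (13) then drops out. For $c_n=\int h_n/N$ this gives $c_2=O(w^2)$ and

$$
c_4\simeq\frac{w^2}{\Theta N}\int\frac{F^2}r .
$$

Now $K=(c_4-3c_2^2)/(1+c_2)^2$, while $P_L/P_T\simeq2w^2\int(F/r)/\int rF$. Together these prove (6).

Finally, let $F_0=\int g_0\,d\zeta$. Integrating (11) over $\zeta$ and applying Duhamel's formula gives $\|F-e^{S\Delta_\perp}F_0\|_1\le C\sqrt S$. So $F\to F_0$ as $\tau_0\to\infty$, under a common exponential envelope. Evaluating (6) on $e^{-r^2}$ gives $\pi/\sqrt2$. ∎

For arbitrary initial states, the Gaussian shape is also independent of the cutoff. Consider data with common $A,w_0,\tau_0$ that coincide and are positive for $r>2$. The constants in Lemma 3 are then independent of $m$.

Fix a wave number $\xi$ and $\chi\in C_c^\infty(\{r>0\})$, and take $m$ small enough that $\chi$ is supported in $r>m$. Test (11), at the intermediate time $t'$, against $\chi\psi$, where

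$$
\psi=\exp\Big[i\xi e^{t'-t}\zeta-\tfrac12\xi^2\big(1-e^{2(t'-t)}\big)\Big].
$$

This function solves the adjoint equation for $\mathcal L$, with $|\psi|\le1$ and $|\partial_\zeta\psi|\le|\xi|$. On the support of $\chi$ one has $bf/p\le C\beta'$, and $\int(1+|\zeta|)g\le C$ by Lemma 3. Hence

$$
\Big|\int g(\tau)\chi e^{i\xi\zeta}-e^{-\xi^2/2}\int g(\tau_1)\chi\Big|\le C\Big[S-s(\tau_1)+\beta(\infty)-\beta(\tau_1)+\frac{W(\tau_1)}{W(\tau)}\Big].
$$

The case $\xi=0$, $\tau\to\infty$ bounds $\int g(\tau_1)\chi-\int F\chi$. Now choose $\tau_1=\sqrt\tau$ and use $c\tau^{2/3}\le W\le C\tau$. It follows that $g\to FG$ in this weak sense at a power rate, uniformly as $m\to0$. The limit remains nontrivial, since $\int r^2F\ge c$ and $\int r^4F\le C$ uniformly.

## 6 Outlook

Within classical small-angle kinetic theory with an infrared cutoff, the memory loss described in Ref. [1] holds for every initial state (2), however strongly it feeds the infrared. The final relaxation of the shape is set by the Bose-enhanced drag. Equations (5) and (6) contain no adjustable parameter once $F$ is known, and can be tested in kinetic simulations.

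One question within this model remains open. For arbitrarily large data, I have proved $\gamma=1/3$ only with $\tau\to\infty$ taken at fixed $m>0$. Uniformly in $m$, the results give the Gaussian shape and the weaker window $c\tau^{-1/3}\le w\le C_\epsilon\tau^{-1/5+\epsilon}$. Closing this gap requires control of a condensing core with $p\lesssim w$. This is the region in which Ref. [7] finds an infrared enhancement.

The classical limit is taken first throughout. At finite coupling it describes only times $Q_s\tau\ll\alpha_s^{-3/2}$ [3]. Inelastic processes, plasma instabilities and the agreement with scalar fields [4] are outside the present proofs. Rydberg-dressed Bose gases have been proposed as a laboratory realization of related diffusive dynamics [11]. It would be interesting to see whether their drag term leaves a similar signal in the longitudinal kurtosis.
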